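# Recurrence of once-reinforced random walks on non-amenable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\delta$ once-reinforced random walk ($\delta$-ORRW) chooses its next edge with probability proportional to a weight, which is $1$ before the edge is first crossed and $\delta$ afterwards. It is known to be transient on regular trees for every $\delta>1$, and on any given non-amenable graph when $\delta>1$ is close enough to $1$. We prove that non-amenability does not imply transience for any $\delta\neq1$. For each such $\delta$ we construct a simple graph with bounded degree and positive Cheeger constant on which the $\delta$-ORRW almost surely visits every vertex infinitely often. The main step uses a weak convergence argument to build a finite graph that the walk treats as a one-way valve.

## 1 Introduction

Let $G$ be a connected locally finite graph and let $\delta>0$. The $\delta$-ORRW on $G$, introduced by Davis [6], is the nearest-neighbor process defined by
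$$
\mathbb P(X_{n+1}=v\mid X_0,\dots,X_n)=\frac{r_n(X_nv)}{\sum_{u\sim X_n}r_n(X_nu)},\qquad v\sim X_n .
$$
Here $r_n(e)=\delta$ if the edge $e$ has been crossed by time $n$, and $r_n(e)=1$ otherwise. We call the walk *recurrent* if it almost surely visits every vertex infinitely often.

A graph of bounded degree is *non-amenable* if $\inf|\partial S|/|S|>0$, where $S$ ranges over finite non-empty vertex sets and $\partial S$ is the edge boundary. On such a graph, a random walk with fixed conductances between two positive constants has exponentially decaying return probabilities.

The ORRW always has conductances in $\{1,\delta\}$, so it is natural to ask whether it is transient on every non-amenable graph for every $\delta$. Collevecchio and Tarrès [5] proved transience for weak reinforcement and left the general case open.

### 1.1 Overview of results

The answer is negative for every $\delta$ except that of the simple random walk.

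**Theorem 1.1.** *For every $\delta\in(0,\infty)\setminus\{1\}$ there is a connected, simple, non-amenable graph $G$ of bounded degree, with a vertex $o$, such that the $\delta$-ORRW on $G$ started at $o$ is recurrent.*

By [5, Theorem 1.2(a)], for every non-amenable graph there is $\delta_1>1$ such that the $\delta$-ORRW is transient for $1<\delta<\delta_1$. This gives the following consequence.

**Corollary 1.2.** *For every $\delta_0>1$ there is a non-amenable graph of bounded degree on which the $\delta$-ORRW is transient for all $\delta>1$ close to $1$ and recurrent for $\delta=\delta_0$.*

The proof has two main ingredients.

First, we construct a finite graph with two terminals, called a *valve*. It biases the walk towards one terminal, however adaptively the walk enters it. We start from a graph on four vertices which has a small bias on its first use. We amplify this bias by placing many copies in parallel and in series, and we use the reinforcement itself to make the bias permanent.

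Second, we replace the edges of an exponentially growing tower of expanders by valves pointing downwards. A martingale shows that an escaping walk can touch only a vanishing fraction of each level. Expansion shows that such a walk mostly meets unused valves, and these carry it down.

The graph depends on $\delta$ and is not vertex-transitive. We do not decide whether the ORRW is transient on every non-amenable Cayley graph, or whether one non-amenable graph can be recurrent for all large $\delta$.

### 1.2 Literature review

#### 1.2.1 Background on ORRWs

Durrett, Kesten and Limic [8] proved transience for every $\delta>1$ on regular trees of degree at least three. Collevecchio [3] treated supercritical Galton–Watson trees. Kious and Sidoravicius [12] found a recurrent phase on certain trees of polynomial growth. Collevecchio, Kious and Sidoravicius [4] identified the critical parameter of a general tree through its branching-ruin number. Their criterion gives transience for every $\delta$ when the branching number exceeds $1$, so the graph in Theorem 1.1 cannot be a tree.

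Less is known on graphs with cycles. Recurrence on ladders and cylinders is studied in [11, 15]. On $\mathbb Z^d$, Elboim and Kozma [9] proved transience for $d\ge6$ and weak reinforcement. Bou-Rabee and Peres [2] proved a lower bound of order $n^{d/(d+1)}$ for the range.

The closest work to ours is [5]. Besides the result quoted above, it shows that a positively reinforced ORRW on a non-amenable graph cannot both be recurrent and have sublinear range.

#### 1.2.2 Related works on the method

Parts of our argument resemble the method by which Huang, Liu and Xiang [10] prove a large deviation principle for the ORRW on a finite graph. They lift the walk to directed edges to obtain a Markov process that passes through an increasing sequence of edge sets. They then follow the weak convergence approach of Dupuis and Ellis [7], in which every limit of controlled empirical measures satisfies a balance condition.

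These two ideas have loose analogues here, although we need none of the theorems of [10]. Our empirical measure is taken over parallel copies of a finite graph, and our balance condition says that the net flux vanishes. The limit argument is a controlled version of Kurtz's law of large numbers [13].

The martingale in Lemma 2.1 is the one used for ladders in [11, 15]. An inward bias on first visits also drives the centrally excited walks of [1]. There the bias is part of the definition, while here it must be produced from symmetric edge weights.

### 1.3 Outline of the paper

Section 2 states the two theorems that imply Theorem 1.1 and introduces the tools. Section 3 proves these theorems. Section 4 contains the computation on four vertices. Section 5 proves the auxiliary results.

## 2 Main results and preliminaries

Throughout, $\delta\ne1$ is fixed and
$$
\varepsilon=\delta-1,\qquad \delta_-=\min(\delta,1),\qquad\delta_+=\max(\delta,1).
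$$

### 2.1 Lifted process on a cell

A *cell* is a finite connected simple graph $\Gamma$ with two non-adjacent terminals, the inlet $a$ and the outlet $b$. Let $h$ satisfy $h(a)=0$ and $h(b)=1$, and be harmonic at all other vertices for unit conductances. The effective conductance of the cell is
$$
C=\sum_{v\sim a}h(v)=\sum_{v\sim b}(1-h(v)).
$$

The *state* $\omega$ of the cell is the set of edges crossed so far, each oriented in the direction of its first crossing. The state $\emptyset$ is called *fresh*, and a state containing every edge is called *complete*. Position and state together form a finite Markov chain. Define the *offset* by
$$
O(\omega)=\varepsilon\sum_{(u,v)\in\omega}\big(h(v)-h(u)\big).
$$

An *excursion* starts with a step from a terminal and follows the ORRW rule until it hits $\{a,b\}$. It is a *passage* if it ends at the other terminal.

**Lemma 2.1.** *Suppose an excursion starts with a step from the terminal $u$ to $v$, along an edge of current weight $r$. If $u'$ is its endpoint and $\Delta O$ is the change of the offset, then*
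$$
\mathbb E\big[h(u')-h(u)+\Delta O\big]=\frac\delta r\big(h(v)-h(u)\big).
$$

*Proof.* A step from $u_1$ to $u_2$ along an edge of weight $r$ changes $h(X)+O$ by $(\delta/r)(h(u_2)-h(u_1))$. Steps are chosen with probability proportional to $r$, and $h$ is harmonic off the terminals. Thus $h(X)+O$ is a bounded martingale after the first step, and optional stopping applies. ∎

### 2.2 Main results

Consider a cell whose terminals have degree one. A *strategy* starts from the fresh state and performs a number $\tau\ge1$ of excursions, where $\tau$ is random and bounded. Using the past and possibly further information, it chooses the starting terminal of each excursion and decides when to stop. Given all this information, each excursion follows the ORRW rule.

**Definition 2.2.** Such a cell is a *$\delta$-valve* if the following hold.

- **(V1)** There is $c_0>0$ such that, for every strategy, the final offset has expectation at least $c_0$.
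- **(V2)** In the fresh state, an excursion from either terminal ends at $b$ with probability at most $1/8$.

**Theorem 2.3 (Existence of valves).** *For every $\delta\neq1$ there is a $\delta$-valve.*

We now define the graph. Fix $D\ge3$. Marcus, Spielman and Srivastava [14] construct bipartite Ramanujan graphs by iterated $2$-lifts of $K_{D,D}$. This gives, for every $n\geq 0$, a simple connected $D$-regular bipartite graph with $D2^n$ vertices on each side. Its biadjacency matrix $B_n$ has second singular value at most $2\sqrt{D-1}$.

Take disjoint sets $V_n$ with $|V_n|=D2^n$, and index the rows and columns of $B_n$ by $V_n$. Identify $V_{n+1}$ with $V_n\times\{0,1\}$. Join $u\in V_n$ to $(v,i)\in V_{n+1}$ when $B_n(u,v)=1$.

Call the resulting connected graph $H$, and let $A$ be its adjacency matrix. Write $|u|=n$ for $u\in V_n$. Each vertex has $2D$ neighbors on the level above and, unless it lies in $V_0$, $D$ neighbors on the level below.

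Let $G(\Gamma,D)$ be obtained by replacing each edge of $H$ by a copy of a cell $\Gamma$, with the inlet at the lower end. This is a connected simple graph of bounded degree. Call a set $S$ of vertices of $H$ *sparse* if $|S\cap V_n|\le|V_n|/D$ for all $n$.

**Lemma 2.4.** *The graph $G(\Gamma,D)$ is non-amenable. Moreover, if $f\ge0$ is supported on a finite sparse set, then $\langle f,Af\rangle\le9\sqrt D\,\|f\|_2^2$.*

**Theorem 2.5 (Recurrence).** *If $\Gamma$ is a $\delta$-valve and $D$ is large enough, then the $\delta$-ORRW on $G(\Gamma,D)$ started in $V_0$ is recurrent.*

These three statements give Theorem 1.1.

### 2.3 Balanced curves

We pass to continuous time by letting the walk cross each incident edge at a rate equal to its weight.

A *use* of a cell starts from the fresh state. It consists of a filtration and two continuous, adapted, non-decreasing clocks $\ell_a,\ell_b$ starting at $0$, with the following properties.

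- Excursions start from a terminal $u$ along an edge of weight $r$ with intensity $r\,d\ell_u$.
- Both clocks stand still during an excursion.
- Given the past, each excursion is a continuous-time ORRW.

If a cell is attached to a larger graph only at its terminals, then the local times at the terminals define a use.

A *driving* is a use with deterministic clocks. We then regard excursions as instantaneous and write the clocks as $x(t),y(t)$, with $x+y=t$.

Let $Q_a$ and $Q_b$ be the generators of the state per unit of $\ell_a$ and $\ell_b$. Let $\alpha(\omega)>0$ and $\beta(\omega)>0$ be the rates of passages from $a$ and from $b$. Under a driving, the law $p_t$ of the state and the mean net number $J(t)$ of passages from $a$ to $b$ satisfy
$$
dp=p\,(Q_a\,dx+Q_b\,dy),\qquad dJ=p\alpha\,dx-p\beta\,dy. \tag{2.1}
$$
Here $pf$ denotes the mean of $f$ under $p$.

Multiply Lemma 2.1 by $r$ and sum over the edges at a terminal. This gives $\alpha+Q_aO=\delta C$ and $\beta-Q_bO=\delta C$. Hence
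$$
J(t)=\delta C\big(x(t)-y(t)\big)-p_tO. \tag{2.2}
$$

A driving is *balanced* if $J\equiv0$.

**Lemma 2.6.** *Each cell has a unique balanced driving. It satisfies $y=\Phi_\Gamma(x)$, where $\Phi_\Gamma$ is an increasing $C^1$ bijection of $[0,\infty)$ with derivative bounded away from $0$ and $\infty$. Moreover:*

*(a) $\Phi_\Gamma'(0)=\alpha(\emptyset)/\beta(\emptyset)$, and exchanging the terminals replaces $\Phi_\Gamma$ by its inverse.*

*(b) If $\pi_s$ is the law of the state when $x=s$, then $\pi_sO=\delta C\,(s-\Phi_\Gamma(s))$.*

*(c) As $s\to\infty$, the $\pi_s$-mass of the incomplete states tends to $0$, and $s-\Phi_\Gamma(s)$ has a finite limit.*

Let $\mathscr G$ be the set of finite compositions of the maps $\Phi_\Gamma$. By (a) it is a group. The path of length two has $\Phi_\Gamma=\mathrm{id}$, by symmetry. For $\Psi\in\mathscr G$ put
$$
z(\Psi)=\lim_{s\to\infty}\big(s-\Psi(s)\big).
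$$
The map $z$ is additive under composition.

### 2.4 Weak convergence for chains

Fix cells $\Gamma_1,\dots,\Gamma_k$ with conductances $C_1,\dots,C_k$, and put $\Psi=\Phi_{\Gamma_k}\circ\dots\circ\Phi_{\Gamma_1}$.

The *chain* of width $M$ has vertices $u_0,\dots,u_k$. Between $u_{i-1}$ and $u_i$ it has a *bundle* of $M$ parallel copies of $\Gamma_i$, with inlets at $u_{i-1}$. The chain is a cell with terminals $u_0,u_k$, and its resistance tends to $0$ as $M\to\infty$.

Write $\ell_i$ for the clock or local time at $u_i$, and $N_i$ for the net number of passages through bundle $i$. Define
$$
Z=\sum_{i=1}^k\frac1{\delta C_iM}\sum_{\text{copies in bundle }i}O ,
$$
where each offset is computed in its own copy. We have $|Z|\le B$ for a constant $B$ that does not depend on $M$.

Suppose a cell of conductance $C$ consists of a chain and some single edges in series. Then $h$ increases by $C$ along each single edge, and by $C/(MC_i)$ across bundle $i$. Its offset is therefore
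$$
O=C\Big(\varepsilon\sum_eF(e)+\delta Z\Big). \tag{2.3}
$$
The sum is over the single edges. We set $F(e)=1$ if $e$ was first crossed towards $b$, $F(e)=-1$ if it was first crossed towards $a$, and $F(e)=0$ if it is uncrossed.

Consider a family of uses of these chains, with $M$ varying. It has *bounded flux* if, for each $S$, the maximum of $\max_i|N_i|$ over the times when $\ell_0+\dots+\ell_k\le S$ is tight over the family.

**Proposition 2.7.** *Fix a family with bounded flux and $K,\eta>0$. The following hold with probability tending to $1$ as $M\to\infty$, uniformly over the family.*

*(a) Whenever $\min(\ell_0,\ell_k)\le K$, we have $|\ell_k-\Psi(\ell_0)|\le\eta$ and $|\ell_0-\Psi^{-1}(\ell_k)|\le\eta$.*

*(b) At all times, $|Z-(\ell_0-\Psi(\ell_0))|\le\eta$.*

For $\Theta\in\mathscr G$, fix cells whose chain has $\Psi=\Theta^{-1}$. The *link* $L(\Theta,M)$ is this chain with outlet $b=u_k$ and a new inlet $a$, joined to $u_0$ by one edge. For large $M$ it behaves like a single edge whose endpoints have the clocks $x$ and $\Theta(y)$. Put
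$$
c(u)=\delta-\varepsilon e^{-u}\in[\delta_-,\delta_+],\qquad \mathcal F_t(x,w)=\int_0^te^{-(x+w)}(dx-dw).
$$

**Proposition 2.8.** *Fix $\Theta\in\mathscr G$ and $R<\infty$, and write $w=\Theta(y)$. For $L(\Theta,M)$, as $M\to\infty$,*
$$
p_tO=\varepsilon\mathcal F_t(x,w)+\delta\big(w(t)-y(t)\big)+o(1),\qquad J(t)=\int_0^tc(x+w)(dx-dw)+o(1),
$$
*uniformly over $t\ge0$ and over drivings with $|x-y|\le R$.*

Lemmas 2.4 and 2.6 and Propositions 2.7 and 2.8 are proved in Section 5.

### 2.5 Notations

| Symbol | Meaning |
|---|---|
| $h$, $C$, $O$ | harmonic function, conductance and offset of a cell |
| $\Phi_\Gamma$, $\mathscr G$ | balanced curve of $\Gamma$; group generated by all such curves |
| $z(\Psi)$ | limit of $s-\Psi(s)$ at infinity |
| $Z$, $B$ | normalized offset of a chain; a bound for it |
| $H$, $V_n$, $A$ | tower of expanders, its levels, its adjacency matrix |

## 3 Construction of valves and recurrence

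### 3.1 The group of balanced curves

**Proposition 3.1.** *For all $K,\eta>0$ there is $\Psi\in\mathscr G$ such that $\Psi(s)\le\max(\eta,s-K)$ for all $s\ge0$.*

Links in parallel produce new curves, and the next lemma records what we need about them.

**Lemma 3.2.** *Let $\Theta\in\mathscr G$ and $n\ge1$. There is a driving $(x,y)$ such that, with $w=\Theta(y)$,*
$$
n\,c(x+y)(dx-dy)+c(x+w)(dx-dw)=0, \tag{3.1}
$$
*and the following hold.*

*(i) If $s$ is fixed by all of $\mathscr G$, then $x=y=w=s$ at time $2s$.*

*(ii) If $z$ vanishes on $\mathscr G$, then $n\mathcal F_\infty(x,y)+\mathcal F_\infty(x,w)=0$.*

*Proof.* Put $n$ copies of $L(\mathrm{id},M)$ and one copy of $L(\Theta,M)$ in parallel. The result is a cell, whose conductance, offset and mean flux are the sums of those of its components. Let $(x_M,y_M)$ be its balanced driving. By (2.2) and (2.3), $|x_M-y_M|\le R$ for some $R$ independent of $M$.

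The clocks are $1$-Lipschitz, so a subsequence converges locally uniformly to a driving $(x,y)$. Stieltjes integrals against uniformly convergent monotone functions pass to the limit. Hence Proposition 2.8 gives (3.1).

In case (i), every $(x_M,y_M)$ equals $(s,s)$ at time $2s$, and $\Theta(s)=s$.

In case (ii), fix $M$ and let $t\to\infty$. Then $p_tO\to0$ by Lemma 2.6(b), and $\Theta(y_M)-y_M\to0$. Since Proposition 2.8 is uniform in $t$ and $\varepsilon\ne0$,
$$
n\mathcal F_\infty(x_M,y_M)+\mathcal F_\infty(x_M,\Theta(y_M))\longrightarrow0\qquad(M\to\infty).
$$
For any non-decreasing clocks,
$$
|\mathcal F_\infty(x,w)-\mathcal F_t(x,w)|\le e^{-x(t)}. \tag{3.2}
$$
As $x_M(t)\ge(t-R)/2$, we may pass to the limit. ∎

*Proof of Proposition 3.1.*

***Step 1.*** Let $\mathrm{Fix}$ be the closed set of common fixed points of $\mathscr G$. By Example 4.1 below, some cell has $\Phi_\Gamma'(0)\ne1$. Hence $0$ is isolated in $\mathrm{Fix}$.

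For $r>0$, the number $m=\inf_{\Theta\in\mathscr G}\Theta(r)\le r$ belongs to $\mathrm{Fix}$. Otherwise some $\Phi\in\mathscr G$ has $\Phi(m)<m$, and then $\Phi(\Theta(r))<m$ when $\Theta(r)$ is close to $m$. Consequently,
$$
\inf_{\Theta\in\mathscr G}\Theta(r)=0\quad\text{whenever }\mathrm{Fix}\cap(0,r]=\emptyset. \tag{3.3}
$$

***Step 2.*** We show that $\mathrm{Fix}=\{0\}$. If not, let $s$ be its smallest positive element. For large $n$, use (3.3) to choose $\Theta_n$ with $\Theta_n(s-1/n)\le1/n$. Apply Lemma 3.2 to $\Theta_n$ and $n$, on the time interval $[0,2s]$.

Equation (3.1) reads
$$
n(dx-dy)=-\frac{c(x+w)}{c(x+y)}(dx-dw).
$$
This gives $|x-y|\le2s\delta_+/(n\delta_-)$. By Lemma 3.2(i), it also gives
$$
\int_0^{2s}\frac{c(x+w)}{c(x+y)}(dx-dw)=0.
$$

Reparametrize the path by $u=y+w\in[0,2s]$. This is allowed because, by (3.1), $x$ is constant wherever $y$ is. As $n\to\infty$, both $x$ and $y$ converge uniformly to $\min(u,s)$, and $w$ converges uniformly to $(u-s)_+$. In the limit,
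$$
\int_0^s\left(\frac{c(t)}{c(2t)}-\frac{c(2s-t)}{c(2s)}\right)dt=0.
$$
However,
$$
c(t)c(2s)-c(2t)c(2s-t)=\delta\varepsilon\,(e^t-1)(e^{-2s}-e^{-2t}).
$$
This is non-zero and of constant sign for $0<t<s$, a contradiction.

***Step 3.*** We show that $z$ does not vanish on $\mathscr G$. Suppose it does. By Step 2 and (3.3), choose $\Theta_m$ with $\Theta_m(m)\le1/m$, and apply Lemma 3.2 with $n=1$.

Along a subsequence, the paths converge locally uniformly to a path $(x,y,0)$ satisfying
$$
c(x+y)(dy-dx)=c(x)\,dx.
$$
In particular $y\ge x$, and $x(t)\to\infty$. By (3.2), the identity in Lemma 3.2(ii) passes to the limit. Put $g(u)=e^{-u}/c(u)=1/(\delta e^u-\varepsilon)$. Then
$$
0=\int_0^\infty e^{-(x+y)}(dx-dy)+\int_0^\infty e^{-x}dx=\int_0^\infty c(x)\big(g(x)-g(x+y)\big)\,dx.
$$
The last integral is positive because $g$ is strictly decreasing. This is a contradiction.

***Step 4.*** Taking an inverse if necessary, choose $\Phi\in\mathscr G$ with $z(\Phi)=2\zeta>0$. There is $s_0$ such that $\Phi(s)\le s-\zeta$ for $s\ge s_0$. By monotonicity, $\Phi^j(s)\le\max(s_0,s-j\zeta)$ for all $s$ and $j$.

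Choose $\Theta\in\mathscr G$ with $\Theta(s_0)\le\eta$. Since $\Theta(s)-s$ is bounded, $\Psi=\Theta\circ\Phi^j$ has the required property for large $j$. ∎

### 3.2 Existence of valves

*Proof of Theorem 2.3.* Put
$$
n_1=\lceil2\delta_+\rceil,\qquad c_1=\frac{\delta_-}{n_1+2},\qquad n_0=\Big\lceil\frac{4|\varepsilon|}{c_1}\Big\rceil.
$$
Given $K$ and $\eta$, take $\Psi$ from Proposition 3.1 and a corresponding chain of width $M$. Join $a$ to $u_0$ by a path of $n_1$ edges, and join $u_k$ to $b$ by one edge. For large $M$, the conductance of this cell satisfies
$$
\frac1{n_1+2}\le C\le\frac1{n_1+1}.
$$
We choose $K$, $\eta$, $\Psi$ and $M$ in this order. Fix a strategy, and write $O_j$ and $Z_j$ for the values after $j$ excursions. All the estimates below are uniform in the strategy.

***Step 1. The good event.*** By conservation of the walker, $|N_i|$ is at most one plus the number of jumps out of the chain. These jumps have intensity at most $\delta_+\,d(\ell_0+\ell_k)$. Thus the uses of the chain arising from strategies have bounded flux.

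Let $\mathcal E$ be the event in Proposition 2.7, so that $\mathbb P(\mathcal E^c)\to0$ as $M\to\infty$. On $\mathcal E$ we have, at all times,
$$
\min(\ell_0,K)-2\eta\le Z\le\ell_0+\eta,\qquad\text{and}\qquad \ell_k\le2\eta\ \text{ if }\ \ell_0\le K. \tag{3.4}
$$

Let $L$ be the value of $\ell_0$ after $\tau\wedge n_0$ excursions. From $u_0$, the walk starts a direct run along the path to $a$ at rate at least $\delta_-(\delta_-/2\delta_+)^{n_1}$. So $L$ is stochastically dominated by a gamma variable whose law depends only on $\delta$.

Let $\gamma$ be the probability that one of the first $\tau\wedge n_0$ excursions ends at $b$. Jumps from $u_k$ to $b$ have rate at most $\delta_+$, so (3.4) gives
$$
\gamma\le\mathbb P(L>K)+\mathbb P(\mathcal E^c)+2\delta_+\eta.
$$

***Step 2. The first $n_0$ excursions.*** Apply Lemma 2.1, noting that $\delta/r\in[\delta_-,\delta_+]$.

- An excursion from $a$ has $\mathbb E\Delta O\ge\delta_-C-\mathbb P(\text{it ends at }b)$.
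- An excursion from $b$ has $\mathbb E\Delta O\ge1-\delta_+C-\mathbb P(\text{it ends at }b)$.

Both $\delta_-C$ and $1-\delta_+C$ are at least $c_1$. Summing over excursions,
$$
\mathbb EO_{\tau\wedge n_0}\ge c_1\mathbb E(\tau\wedge n_0)-n_0\gamma.
$$

***Step 3. The later excursions.*** The contribution of the single edges to (2.3) lies in $[-|\varepsilon|,|\varepsilon|]$. On $\mathcal E\cap\{\tau>n_0\}$, (3.4) gives
$$
Z_\tau-Z_{n_0}\ge-(L-K)_+-3\eta.
$$
On $\mathcal E^c$ we use $|Z|\le B$. Therefore
$$
\mathbb EO_\tau\ge c_1\mathbb E(\tau\wedge n_0)-2|\varepsilon|\,\mathbb P(\tau>n_0)-\Big[n_0\gamma+\delta\,\mathbb E(L-K)_++3\delta\eta+2\delta B\,\mathbb P(\mathcal E^c)\Big].
$$
By the choice of $n_0$, the first two terms sum to at least $\frac{c_1}2\mathbb E(\tau\wedge n_0)\ge c_1/2$.

Choose $K$ large and $\eta$ small. This fixes $\Psi$ and $B$. Then choose $M$ large, so that the bracket is at most $c_1/4$. This proves (V1) with $c_0=c_1/4$. It also gives $\gamma\le c_1/4\le1/8$, and (V2) is the case $\tau=1$. ∎

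### 3.3 Recurrence

*Proof of Theorem 2.5.* Let $Y_0,Y_1,\dots$ be the successive positions of the walk in $H$. Each step of $Y$ is an excursion in one valve, and $Y_{t+1}=Y_t$ is possible. Let $(\mathscr F_t)$ be the filtration of the walk at these times.

For a valve $e$, let $n(e)$ be the level of its inlet and $O_e(t)$ its offset after $t$ steps of $Y$. A valve is *touched* once it has been entered. Since $\Gamma$ is finite, there is $\kappa=\kappa(\Gamma,\delta)\in(0,1)$ such that, in any state, an excursion is a passage with probability at least $\kappa$.

Transition probabilities are bounded below. So, almost surely, either every vertex is visited infinitely often or every vertex is visited finitely often. Let $\mathcal T$ be the second event, and suppose that $\mathbb P(\mathcal T)>0$.

***Step 1. An escaping walk has a sparse range.*** Put $\psi(u)=\sum_{j<|u|}2^{-j}$ and
$$
U_t=\psi(Y_t)+\sum_e2^{-n(e)}O_e(t).
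$$
Suppose $Y_t\in V_n$, and let $W$ be the total weight at $Y_t$. A valve whose first edge has weight $r$ is chosen with probability $r/W$. For $n\ge1$, Lemma 2.1 gives
$$
\mathbb E[U_{t+1}-U_t\mid\mathscr F_t]=\frac{\delta C}W\big(2D\,2^{-n}-D\,2^{-(n-1)}\big)=0.
$$
For $n=0$, this conditional mean is at most $\delta C/\delta_-$.

Let $\sigma_m$ be the time of the $m$-th visit of $Y$ to $V_0$. Then $\mathbb EU_{t\wedge\sigma_m}\le m\delta C/\delta_-$.

Condition on the first entry into a valve $e$ occurring before $t\wedge\sigma_m$. From then on, the walk acts on $e$ as a strategy. By (V1),
$$
\mathbb EO_e(t\wedge\sigma_m)\ge c_0\,\mathbb P(e\text{ is touched before }t\wedge\sigma_m).
$$
Since $\psi\ge0$, letting $t\to\infty$ gives
$$
\sum_e2^{-n(e)}\,\mathbb P(e\text{ is touched before }\sigma_m)<\infty\qquad\text{for every }m.
$$

On $\mathcal T$, some $\sigma_m$ is infinite. Thus, almost surely on $\mathcal T$, only $o(2^n)$ valves with $n(e)=n$ are ever touched. Hence only $o(|V_n|)$ vertices of $V_n$ are ever visited. Also $|Y_t|\to\infty$ on $\mathcal T$.

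It follows that there are integers $n_*,t_0\ge1$ such that $\mathbb P(\zeta=\infty)>0$, where
$$
\zeta=\inf\big\{t\ge t_0:\ |Y_t|\le n_*\ \text{ or }\ \{Y_s:s\le t,\ |Y_s|\ge n_*\}\text{ is not sparse}\big\}.
$$
We will show that $\mathbb E\zeta<\infty$.

***Step 2. A sparse walk rarely meets its past.*** Define
$$
f_t(u)=\mathbf 1_{\{|u|\ge n_*\}}\,\#\{s<t:Y_s=u\},\qquad q_t=f_t(Y_t),\qquad q_t'=(Af_t)(Y_t).
$$
For an integer $N\ge t_0$, put $\zeta_N=\zeta\wedge N$ and
$$
\theta=\zeta_N-t_0,\qquad \theta_*=\mathbb E\theta+t_0^2,\qquad \Sigma=\sum_{t_0\le t<\zeta_N}q_t,\qquad\Sigma'=\sum_{t_0\le t<\zeta_N}q_t'.
$$

For $t_0\le t<\zeta$, the $t$-th step increases $\|f_t\|_2^2$ by $2q_t+1$, and increases $\langle f_t,Af_t\rangle$ by $2q_t'$. If $\theta>0$, the support of $f_{\zeta_N}$ is sparse. So Lemma 2.4 gives
$$
2\Sigma'\le9\sqrt D\,(t_0^2+2\Sigma+\theta),
$$
and this is trivial if $\theta=0$. Hence
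$$
\mathbb E\Sigma'\le9\sqrt D\,(\mathbb E\Sigma+\theta_*). \tag{3.5}
$$

Put $C_2=(1+\delta_+)/(3\delta_-)$. For $t_0\le t<\zeta$, the chain $Y$ stays put with conditional probability at most $1-\kappa$. It moves to a given neighbor with conditional probability at most $C_2/D$. Therefore
$$
\mathbb E[q_{t+1}\mid\mathscr F_t]\le(1-\kappa)(q_t+1)+\frac{C_2}Dq_t'.
$$
Sum over $t_0\le t<\zeta_N$ and use $q_{t_0}\le t_0$. This gives
$$
\kappa\,\mathbb E\Sigma\le\theta_*+\frac{C_2}D\,\mathbb E\Sigma'.
$$
If $9C_2/\sqrt D\le\kappa/2$, then (3.5) yields $\mathbb E\Sigma\le3\theta_*/\kappa$. Using (3.5) once more,
$$
\mathbb E(\Sigma+\Sigma')\le\frac{40\sqrt D}\kappa\,\theta_*. \tag{3.6}
$$

***Step 3. Fresh valves carry the walk down.*** Let $t_0\le t<\zeta$, and let $T_t$ be the number of touched valves at $Y_t$. Each was entered earlier from $Y_t$ or from its other terminal. So $T_t\le q_t+q_t'$.

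At least $D-T_t$ fresh valves lead down from $Y_t$, and at most $2D$ fresh valves lead up. By (V2), and because $3D\delta_-\le W\le3D\delta_+$,
$$
\mathbb E\big[|Y_{t+1}|-|Y_t|\,\big|\,\mathscr F_t\big]\le\frac{\frac18\cdot2D-\frac78(D-T_t)+\delta_+T_t}W\le-c_2+\frac{C_2T_t}D,
$$
where $c_2=5/(24\delta_+)$. Summing and using (3.6),
$$
0\le\mathbb E|Y_{\zeta_N}|\le t_0-c_2\,\mathbb E\theta+\frac{40C_2}{\kappa\sqrt D}\big(\mathbb E\theta+t_0^2\big).
$$

Choose $D$ so large that the condition in Step 2 holds and $40C_2/(\kappa\sqrt D)\le c_2/2$. This choice depends only on $\Gamma$ and $\delta$. Then $\mathbb E\theta\le2t_0/c_2+t_0^2$ for every $N$. Hence $\mathbb E\zeta<\infty$, which contradicts Step 1. ∎

## 4 An example

The following cell is the source of the asymmetry used in Section 3.1.

**Example 4.1.** Let $\Gamma$ have vertices $a,u,v,b$ and edges $au$, $uv$, $av$, $vb$. Put $P=\delta^2+3\delta+1$. We compute the passage rates in the fresh state, where each first step has rate $1$.

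*First step $a\to u$.* The walk moves on to $v$ with probability $1/(\delta+1)$. From there it reaches $b$ before $a$ with probability $1/(2+\delta/2)$. The contribution to $\alpha(\emptyset)$ is
$$
\frac2{(\delta+1)(\delta+4)}.
$$

*First step $a\to v$.* The walk next moves to $b$, or to $u$, each with probability $1/(\delta+2)$. In the second case, $av$ and $uv$ have weight $\delta$, and the probability of reaching $b$ before $a$ from $u$ is $\delta/P$. The contribution to $\alpha(\emptyset)$ is
$$
\frac{1+\delta/P}{\delta+2}.
$$

*First step $b\to v$.* The walk next moves to $a$, or to $u$, each with probability $1/(\delta+2)$. In the second case, $vb$ and $uv$ have weight $\delta$, and the probability of reaching $a$ before $b$ from $u$ is $(3\delta+1)/P$. Thus
$$
\beta(\emptyset)=\frac{1+(3\delta+1)/P}{\delta+2}.
$$

Subtracting,
$$
\alpha(\emptyset)-\beta(\emptyset)=\frac2{(\delta+1)(\delta+4)}-\frac{2\delta+1}{(\delta+2)P}=-\frac{\delta(\delta-1)}{(\delta+1)(\delta+2)(\delta+4)P}.
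$$
By Lemma 2.6(a), $\Phi_\Gamma'(0)\ne1$ for every $\delta\ne1$.

## 5 Supplementary results and proofs

### 5.1 Proof of Lemma 2.4

Let $S_0$ be a finite set of vertices of $H$. Sum the number of upward edges minus the number of downward edges over $S_0$. Edges inside $S_0$ cancel, so at least $D|S_0|$ edges of $H$ leave $S_0$.

Now let $S$ be a finite set of vertices of $G(\Gamma,D)$, and let $S_0$ be its intersection with $H$. Each copy of $\Gamma$ with exactly one terminal in $S_0$ contains an edge of $\partial S$. Thus $|\partial S|\ge D|S_0|$, and at most $3D|S_0|\le3|\partial S|$ copies have a terminal in $S$. Every other copy that meets $S$ contains an edge of $\partial S$. Hence
$$
|S|\le4\,|V(\Gamma)|\,|\partial S|.
$$

For the second claim, let $f_n$ be the restriction of $f$ to $V_n$. Sparsity gives $\|f_n\|_1\le(|V_n|/D)^{1/2}\|f_n\|_2$. For any $g$ on $V_n$,
$$
\langle f_n,B_ng\rangle\le\frac D{|V_n|}\|f_n\|_1\|g\|_1+2\sqrt D\,\|f_n\|_2\|g\|_2\le\frac32\sqrt D\,\big(\|f_n\|_2^2+\|g\|_2^2\big).
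$$
Apply this with $g$ equal to each of the two halves of $f_{n+1}$, sum over $n$, and multiply by $2$. ∎

### 5.2 Proof of Lemma 2.6

The condition $J\equiv0$ says that $dy=(p\alpha/p\beta)\,dx$. The ratio $p\alpha/p\beta$ is bounded away from $0$ and $\infty$. Using $x$ as parameter, (2.1) becomes
$$
\frac{dp}{dx}=p\Big(Q_a+\frac{p\alpha}{p\beta}Q_b\Big),\qquad\frac{dy}{dx}=\frac{p\alpha}{p\beta}.
$$
The vector field is smooth and preserves the simplex. So there is a unique global solution starting from the fresh state. Part (a) follows, and part (b) is (2.2).

The two clocks advance at comparable rates. Hence, from any state, the cell becomes complete within one unit of $x$ with probability bounded below. Complete states are absorbing, so $\pi_sO$ converges. This proves (c). ∎

### 5.3 Proof of Proposition 2.7

We first treat one bundle. Let $P^M$ be the empirical law of the states of its $M$ copies of $\Gamma$, and let $N$ be its net number of passages.

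**Lemma 5.1.** *Fix $S,\eta'>0$. With probability tending to $1$ as $M\to\infty$, uniformly over uses,*
$$
|\ell_b-\Phi_\Gamma(\ell_a)|+\|P^M-\pi_{\ell_a}\|_1\le\eta'
$$
*at all times when $\ell_a+\ell_b\le S$ and $|N|$ has not yet exceeded $\sqrt M$.*

*Proof.* Use $\ell_a+\ell_b$ as time. This makes excursions instantaneous, and ignoring an excursion in progress changes $P^M$ by $O(1/M)$. The processes
$$
P^M-P^M_0-\int P^M(Q_a\,d\ell_a+Q_b\,d\ell_b),\qquad \frac NM-\int\big(P^M\alpha\,d\ell_a-P^M\beta\,d\ell_b\big)
$$
are martingales with jumps of size $O(1/M)$ and jump rate $O(M)$. By Doob's inequality, both stay within $M^{-1/4}$ of zero up to time $S$, except with probability $O(M^{-1/2})$. This bound is uniform over uses.

Suppose the conclusion failed on this event along a sequence of realizations with $M\to\infty$. Stop each realization at a time of failure. The clocks are $1$-Lipschitz, and $P^M$ is within $o(1)$ of a Lipschitz function whose constant does not depend on $M$. So a subsequence converges uniformly.

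The limit solves (2.1), and it has $J\equiv0$ because $N/M\to0$. By Lemma 2.6 it is an initial segment of the balanced driving. This contradicts the failure at the final time. ∎

Now apply Lemma 5.1 to each bundle of the chain, with $S$ large and $\eta'$ small. By bounded flux, the restriction on $N_i$ holds until $\ell_0+\dots+\ell_k$ reaches $S$, with probability tending to $1$.

Up to that time, $\ell_i$ is within $\eta'$ of $\Phi_{\Gamma_i}(\ell_{i-1})$. By Lemma 2.6(b), the $i$-th term of $Z$ is within $O(\eta')$ of $\ell_{i-1}-\ell_i$. The curves and their inverses are Lipschitz. So the inequalities in (a) and (b) hold during this period, with error $O(\eta')$.

If the sum of the clocks reaches $S$, then at that moment every $\ell_i$ is at least a fixed multiple of $S$. For large $S$ they all exceed $K$, which completes (a).

By Lemma 2.6(c), the fraction of incomplete copies in each bundle is then arbitrarily small, once $S$ is large and $\eta'$ is small. Only these copies can change $Z$, so $Z$ changes by at most $\eta/3$ afterwards. The same is true of $\ell_0-\Psi(\ell_0)$, because $s-\Psi(s)$ converges. This completes (b). ∎

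### 5.4 Proof of Proposition 2.8

Here $\ell_k=y$. Each $|N_i|$ is at most one plus the number of crossings of the edge $e=au_0$. These crossings have intensity at most $\delta_+\,d(x+\ell_0)$, and $x\le y+R$. So the family has bounded flux. Work on the event of Proposition 2.7, with $K$ large and $\eta$ small.

If $y(t)\le K$, then $|\ell_0-w|\le\eta$. If $y(t)>K$, then both $\ell_0$ and $w$ are at least $\Theta(K)-\eta$. The function $s-\Psi(s)$ is Lipschitz and convergent, and its value at $w$ is $w-y$. Since $|Z|\le B$, Proposition 2.7(b) gives
$$
\mathbb EZ=w(t)-y(t)+o(1),
$$
uniformly in $t$ and in the driving.

Next, realize the first crossing of $e$ with two independent mean-one exponential variables $\xi,\xi'$. It occurs from $a$ when $x$ reaches $\xi$, or from $u_0$ when $\ell_0$ reaches $\xi'$, whichever happens first.

Let $t'$ be the minimum of $t$ and the time at which $x$ reaches $\xi$. Replacing $\ell_0$ by $w$ in this rule leaves $F(e)$ at time $t$ unchanged, unless
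$$
|\xi'-w(t')|\le\eta\qquad\text{or}\qquad\xi'\ge\Theta(K)-\eta.
$$
Since $t'$ is independent of $\xi'$, these exceptions have probability at most $2\eta+e^{\eta-\Theta(K)}$. After the replacement, the mean of $F(e)$ is exactly $\mathcal F_t(x,w)$.

The conductance of the link tends to $1$, so (2.3) gives the first formula. Substituting it in (2.2) yields
$$
J(t)=\delta\big(x(t)-w(t)\big)-\varepsilon\mathcal F_t(x,w)+o(1),
$$
which is the second. ∎
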